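\documentclass{elsart}
\usepackage{amssymb,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}

\newtheorem{theorem}{Theorem}

\begin{document}
\begin{frontmatter}
\title{Completing squares in Audenaert's interpolating matrix norm inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Audenaert's interpolation between the Arithmetic-Geometric Mean and Cauchy-Schwarz
norm inequalities is derived from one polar decomposition and the completion of squares.
The same computation proves his eigenvalue inequality.
\end{abstract}
\end{frontmatter}

\section{Introduction}
This note gives a short and self-contained proof of the following result of Audenaert \cite{aud}:
\begin{theorem}\label{th:1}
If $X$ and $Y$ are $n\times n$ matrices and $0\le q\le1$, then every unitarily invariant
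norm satisfies
\be
|||XY^*|||^2 \le |||qX^*X+(1-q)Y^*Y|||\;\;|||(1-q)X^*X+qY^*Y|||.\label{eq:1}
\ee
\end{theorem}
The endpoints $q=0,1$ give the Cauchy-Schwarz (CS) inequality \cite[(IX.32)]{bhatia},
and the midpoint $q=1/2$ gives the arithmetic-geometric mean (AGM) inequality of
Bhatia and Kittaneh \cite{bk}. Our proof assumes neither of these cases.

In \cite{aud}, the theorem is obtained by majorisation and H\"older's inequality from an
eigenvalue inequality, whose proof takes two rank reductions and an analysis of block matrices.
A shorter route appears in \cite[Section 3]{blh}, which follows ideas of Al-khlyleh and
Kittaneh \cite{ak}. It combines the bound
\[
|||A^{1/2}B^{1/2}|||^2\le |||A^qB^{1-q}|||\;\;|||A^{1-q}B^q|||\qquad(A,B>0),
\]
proved there with antisymmetric tensor powers, with Ando's matrix Young inequality \cite{ando}.
Further proofs and extensions are due to Lin \cite{lin}, Zou and Jiang \cite{zj},
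and Yang and Lu \cite{yl}. (Of these later papers we have been able to examine
only \cite{blh} in full.)

The idea here is to take convex combinations of $X$ and $Y$ themselves, after rotating $X$
so that $XY^*$ is positive semidefinite. No block matrices, majorisation, tensor powers or
mean inequalities are needed. The computation is done in Section 2, where it also yields
Audenaert's eigenvalue inequality. In Section 3 one more square gives Theorem \ref{th:1},
without any use of eigenvalues.

\section{Main technical result}
We write $|Z|=(Z^*Z)^{1/2}$, and $S\le T$ means that $S$ and $T$ are Hermitian and $T-S$ is
positive semidefinite. The symbols $\lambda_k$ and $\sigma_k$ stand for the $k$-th largest
eigenvalue and singular value.

Everything rests on three inequalities in the positive semidefinite order:
\begin{theorem}\label{th:tool}
Let $X$ and $Y$ be $n\times n$ matrices, let $0\le q\le 1$, and put
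$C(q):=qX^*X+(1-q)Y^*Y$. There are $n\times n$ matrices $M$ and $N$ such that $MN^*$ is
Hermitian and
\be
|XY^*|\le MN^*,\qquad M^*M\le C(q),\qquad N^*N\le C(1-q).\label{eq:tool}
\ee
\end{theorem}

This contains the eigenvalue inequality \cite[Theorem 2]{aud}. Indeed, for $S,T\ge0$, the number
\[
\lambda_k(ST)=\lambda_k(T^{1/2}ST^{1/2})=\lambda_k(S^{1/2}TS^{1/2})
\]
is non-decreasing in $S$ and in $T$, by the min-max principle. Given $A,B\ge0$, take
$X=A^{1/2}$ and $Y=B^{1/2}$, so that $C(q)=qA+(1-q)B$. Then (\ref{eq:tool}) gives,
for $k=1,\ldots,n$,
\[
\lambda_k(AB)=\sigma_k^2(XY^*)\le\sigma_k^2(MN^*)=\lambda_k(M^*M\,N^*N)
\le\lambda_k(C(q)C(1-q)).
\]

\bigskip

\noindent\textit{Proof of Theorem \ref{th:tool}.}
Write $XY^*=U|XY^*|$ with $U$ unitary. Replacing $X$ by $U^*X$ changes neither $X^*X$ nor
$|XY^*|$, so we may assume that $XY^*=YX^*=|XY^*|$. Put $p:=1-q$ and
\[
M:=qX+pY,\qquad N:=pX+qY,\qquad D:=\sqrt{pq}\,(X-Y).
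\]
Multiplying out, and using $q^2+pq=q$ and $p^2+pq=p$, we get
\beas
MN^*-DD^* &=& qXY^*+pYX^* \;=\; |XY^*|,\\
M^*M+D^*D &=& qX^*X+pY^*Y \;=\; C(q),\\
N^*N+D^*D &=& pX^*X+qY^*Y \;=\; C(1-q).
\eeas
Since $DD^*$ and $D^*D$ are positive semidefinite, the theorem follows.
\qed

\bigskip

The normalisation $XY^*\ge0$ is well known: it is Uhlmann's parallelity condition
\cite{uhlmann}. Under it, $M^*M$ runs along the Bures-Wasserstein geodesic between $Y^*Y$ and
$X^*X$, and $M^*M\le C(q)$ is the known comparison of that geodesic with the arithmetic
mean \cite{bjl}. What makes the proof work is to pair this with the first identity,
in which the square appears with the opposite sign.

\section{Proof of Theorem \ref{th:1}}
Apart from the norm axioms, we use two basic properties of unitarily invariant norms:
\begin{itemize}
\item[(a)] $|||\;|Z|\;|||=|||Z|||$ and $|||ZZ^*|||=|||Z^*Z|||$;
\item[(b)] if $0\le S\le T$, then $|||S|||\le|||T|||$.
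\end{itemize}
The first is immediate from the polar decomposition. The second holds because $S=KTK^*$ for some
contraction $K$, and every contraction is the average of two unitaries.

Take $M$ and $N$ from Theorem \ref{th:tool}, and let $t>0$. As $MN^*$ is Hermitian and
$(tM-N)(tM-N)^*\ge0$, we have
\[
0\le 2\,|XY^*|\le 2MN^*=MN^*+NM^*\le t\,MM^*+t^{-1}NN^*.
\]
By (a), (b), the triangle inequality and (\ref{eq:tool}),
\beas
2\,|||XY^*||| &\le& t\,|||M^*M|||+t^{-1}|||N^*N|||\\
&\le& t\,|||C(q)|||+t^{-1}|||C(1-q)|||.
\eeas
The infimum of the last expression over $t>0$ is
$2\,|||C(q)|||^{1/2}\,|||C(1-q)|||^{1/2}$. Squaring gives (\ref{eq:1}).
\qed

\bigskip

\noindent\textit{Remark.}
The version of (\ref{eq:1}) with general exponents in \cite[Section 3]{aud} can also be read off
from Theorem \ref{th:tool}. Let $r>0$, and let $\alpha,\beta>1$ satisfy $1/\alpha+1/\beta=1$.
H\"older's inequality for unitarily invariant norms \cite[Exercise IV.2.7]{bhatia} states that
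\[
|||\;|MN^*|^{2r}\,|||\le|||(M^*M)^{r\alpha}|||^{1/\alpha}\;|||(N^*N)^{r\beta}|||^{1/\beta}.
\]
By (\ref{eq:tool}), each singular value of $XY^*$, $M^*M$ and $N^*N$ is at most the
corresponding one of $MN^*$, $C(q)$ and $C(1-q)$, respectively. Therefore
\[
|||\;|XY^*|^{2r}\,|||\le|||C(q)^{r\alpha}|||^{1/\alpha}\;|||C(1-q)^{r\beta}|||^{1/\beta}.
\]

\begin{thebibliography}{99}
\bibitem{ak} M.~Al-khlyleh and F.~Kittaneh,
``Interpolating inequalities related to a recent result of Audenaert'',
Linear Multilinear Algebra \textbf{65}, 922--929 (2017).

\bibitem{ando} T.~Ando, ``Matrix Young inequalities'',
Oper.\ Theory Adv.\ Appl.\ \textbf{75}, 33--38 (1995).

\bibitem{aud} K.M.R.~Audenaert,
``Interpolating between the arithmetic-geometric mean and Cauchy-Schwarz matrix norm inequalities'',
Oper.\ Matrices \textbf{9}, 475--479 (2015); arXiv:1411.4546.

\bibitem{blh} M.~Bakherad, R.~Lashkaripour and M.~Hajmohamadi,
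``Extensions of interpolation between the arithmetic-geometric mean inequality for matrices'',
J.\ Inequal.\ Appl.\ \textbf{2017}, 209 (2017); arXiv:1708.05862.

\bibitem{bhatia} R.~Bhatia, \textit{Matrix Analysis}, Springer, New York (1997).

\bibitem{bjl} R.~Bhatia, T.~Jain and Y.~Lim,
``On the Bures-Wasserstein distance between positive definite matrices'',
Expo.\ Math.\ \textbf{37}, 165--191 (2019).

\bibitem{bk} R.~Bhatia and F.~Kittaneh,
``On the singular values of a product of operators'',
SIAM J.\ Matrix Anal.\ Appl.\ \textbf{11}, 272--277 (1990).

\bibitem{lin} M.~Lin, ``Remarks on two recent results of Audenaert'',
Linear Algebra Appl.\ \textbf{489}, 24--29 (2016).

\bibitem{uhlmann} A.~Uhlmann,
``Parallel transport and `quantum holonomy' along density operators'',
Rep.\ Math.\ Phys.\ \textbf{24}, 229--240 (1986).

\bibitem{yl} J.~Yang and L.~Lu,
``New proofs on two recent inequalities for unitarily invariant norms'',
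J.\ Inequal.\ Appl.\ \textbf{2020}, 133 (2020).

\bibitem{zj} L.~Zou and Y.~Jiang,
``A note on interpolation between the arithmetic-geometric mean and Cauchy-Schwarz matrix norm inequalities'',
J.\ Math.\ Inequal.\ \textbf{10}, 1119--1122 (2016).
\end{thebibliography}
\end{document}
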